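\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\p}{\partial}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

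\title{The Bilinear Equations of the Drinfeld--Sokolov Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all Hirota bilinear equations satisfied by the tau functions of the Drinfeld--Sokolov hierarchy of a non-simply-laced simple Lie algebra. Together with the Kac--Wakimoto equations in types $A$, $D$, $E$, this solves the problem for every simple Lie algebra. In type $B_n$, $n\ge2$, the equations are exactly those of the BKP hierarchy. They do not determine the hierarchy, and we complete them by one bilinear identity containing an auxiliary function. In types $C_n$ ($n\ge3$), $F_4$ and $G_2$ there are no bilinear equations at all.
\end{abstract}

\section{Introduction}

The Drinfeld--Sokolov (DS) hierarchy of a complex simple Lie algebra $\g$ is a family of commuting evolution equations \cite{DS}. Each solution is encoded by one function, its tau function \cite{BDY,HM,Wu}. For $\g=\mathfrak{sl}_2$ one obtains the KdV hierarchy, which turns into Hirota bilinear equations such as $(D_1^4-4D_1D_3)\tau\cdot\tau=0$. The same happens for every simply-laced $\g$. The tau functions are then the solutions of the principal Kac--Wakimoto hierarchy, an explicit generating series of all their bilinear equations \cite{HM,KW,Wu}.

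This construction needs the basic module of the affine Lie algebra to be a single Fock space, which fails in types $B$, $C$, $F$, $G$. There the tau function is one of infinitely many components of a vector, and the quadratic equations for the vector couple it to the other components. Bilinear systems with additional variables are available \cite{KvdL,KW}, but it has remained unknown which bilinear equations the tau function itself satisfies. Cafasso, du Crest de Villeneuve and Yang \cite{CDY} studied this question by testing candidates on polynomial tau functions. For $B_2$ they found at most two equations up to degree $8$, recognized them as the first two BKP equations, and left the determination of a generating series as an open problem. For the related CKP hierarchy, Chang and Wu \cite{ChW} remarked that a Hirota form with a single tau function does not seem to exist. In this paper we answer the question in all types and all degrees.

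We first fix notation, mostly as in \cite{CDY}. Let $\g$ have rank $n$, Coxeter number $h$, exponents $m_1,\dots,m_n$ and highest root $\theta$. The invariant form is normalized by $(\theta|\theta)=2$. Let $E_i,F_i$ be Weyl generators, and choose root vectors $E_{\pm\theta}$ with $(E_\theta|E_{-\theta})=1$. The loop algebra $L(\g)=\g[\lambda,\lambda^{-1}]$ has the principal gradation $\deg E_i=-\deg F_i=1$, $\deg\lambda=h$. Put
\[
I_+=E_1+\dots+E_n,\qquad \Lambda=I_++\lambda E_{-\theta},\qquad E=\bigsqcup_{a=1}^n(m_a+h\ZZ).
\]
The centralizer of $\Lambda$ has a basis $\Lambda_j$, $j\in E$, with $\deg\Lambda_j=j$, $\Lambda_1=\Lambda$, $\Lambda_{j+h}=\lambda\Lambda_j$ and $(\Lambda_j|\Lambda_{-j})=h$. (For a repeated exponent we take dual bases.) The times of the hierarchy are $t=(t_j)_{j\in E_+}$, where $E_+$ is the positive part of $E$, and $\deg t_j=j$. The Hirota derivatives are given by
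\[
P(D)f\cdot g=P(\p_y)f(t+y)g(t-y)\big|_{y=0}.
\]
For odd $P$ the expression $P(D)f\cdot f$ vanishes identically.

\begin{Definition}
$\cH_\g$ is the space of even polynomials $P$ in $D_j$, $j\in E_+$, such that $P(D)\tau\cdot\tau=0$ for every tau function $\tau$ of the DS hierarchy of $\g$-type.
\end{Definition}

Tau functions will be formal power series with $\tau(0)=1$. This does not affect $\cH_\g$, since $\tau^{-2}P(D)\tau\cdot\tau$ is a differential polynomial in the unknowns of the hierarchy.

In type $B_n$ the times are $t_1,t_3,t_5,\dots$. In the statements about this type we rescale them so that $\Lambda_j$, $j>0$, acts as $\Lambda^j$ in the vector representation. For $k\ge0$ put
\begin{equation}\label{Rk}
R_k(t,t')=\res_z\, z^{2nk-1}e^{\sum_j(t_j-t'_j)z^j}\,\tau\big(t-2[z^{-1}]\big)\,\tau\big(t'+2[z^{-1}]\big),
\end{equation}
where $[z]=(z,z^3/3,z^5/5,\dots)$. The BKP hierarchy \cite{DJKM1} is the identity $R_0(t,t')=\tau(t)\tau(t')$. Its Hirota form is
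\begin{equation}\label{BKP}
\sum_{k\ge1}p_k(2y)\,p_k(-2\tilde D)\,e^{\sum_jy_jD_j}\,\tau\cdot\tau=0,
\end{equation}
where $\sum_kp_k(y)z^k=\exp(y_1z+y_3z^3+\cdots)$ and $\tilde D=(D_1,D_3/3,\dots)$.

Our main result is the following.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[\rm(i)] If $\g$ is of type $B_n$, $n\ge2$, then $\cH_\g$ is spanned by the even parts of the coefficients of \eqref{BKP} in $y$. In particular it does not depend on $n$.
\item[\rm(ii)] If $\g$ is of type $C_n$ with $n\ge3$, $F_4$ or $G_2$, then $\cH_\g=0$. Moreover, no nonzero quadratic form in finitely many Taylor coefficients vanishes on all tau functions.
\end{enumerate}
\end{Theorem}

Thus the bilinear equations of type $B_n$ do not see the rank. One auxiliary function recovers it.

\begin{Theorem}\label{Bchar}
Let $n\ge2$ and $\tau\in\CC[[t_1,t_3,\dots]]$, $\tau(0)=1$. The following are equivalent.
\begin{enumerate}
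\item[\rm(a)] $\tau$ is a tau function of the DS hierarchy of $B_n$-type.
\item[\rm(b)] There are power series $w_0=\tau,w_1,w_2,\dots$ such that $R_k(t,t')=\sum_{i+j=k}w_i(t)w_j(t')$ for all $k\ge0$.
\item[\rm(c)] $\tau$ solves the BKP hierarchy, and $R_1(t,t')=\tau(t)w(t')+w(t)\tau(t')$ for some power series $w$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{iff}
The tau functions of the DS hierarchy of $\g$-type are the solutions of a system of Hirota equations $P(D)\tau\cdot\tau=0$ if and only if $\g$ is simply laced.
\end{Corollary}

\begin{Remark}
That tau functions of type $B_n$ satisfy (b), and hence the BKP hierarchy, follows quickly from the known bilinear description of type $D_{n+1}$ \cite{DJKM2,LWZ}. What is new in type $B_n$ is that there are no further Hirota equations and that (c) is sufficient.
\end{Remark}

\begin{Remark}
In types $B$, $C$, $F$ the proof uses the square of a short root current. It yields operators that preserve the span of the products $\tau(t+y)\tau(t-y)$, and the outcome depends on whether the short roots lie on a quadric cone. In type $G_2$ we embed the problem into the basic module of type $E_8^{(1)}$ and reduce it to tensor products for affine $\mathfrak{sl}_2$.
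\end{Remark}

\noindent\textbf{Organization of the paper.} Section~\ref{s2} recalls how tau functions arise from the basic module. Theorem~\ref{main} is proved in Section~\ref{s3}, and Theorem~\ref{Bchar} and Corollary~\ref{iff} in Section~\ref{s4}. Section~\ref{s5} treats the example $B_2$, the topological tau functions, and powers of the tau function.

\section{Review of the vertex operator approach to the DS hierarchy}\label{s2}

Let $\hat\g=L(\g)\oplus\CC K$ be the affine Lie algebra. Let $\rho$ be the element of the Cartan subalgebra with $[\rho,E_i]=E_i$ for all $i$, and put $\zeta=e^{2\pi i/h}$, $\sigma=\zeta^{\ad\rho}$. If $\sigma a=\zeta^ja$, write $a=\sum_pa^{[p]}$ with $[\rho,a^{[p]}]=pa^{[p]}$ and set
\begin{equation}\label{modes}
a(j)=\sum_pa^{[p]}\lambda^{(j-p)/h}-\delta_{j,0}\frac{(\rho|a)}hK .
\end{equation}
Then $[a(j),b(k)]=[a,b](j+k)+\frac jh\delta_{j+k,0}(a|b)K$. We have $\Lambda_j=a_j(j)$, where $a_j=\Lambda_j|_{\lambda=1}$. The $a_j$ span a Cartan subalgebra $\fa$, the centralizer of $a_1$, on which $\sigma$ acts as a Coxeter element \cite[Chapter~14]{Kac}. From now on roots are taken with respect to $\fa$. For $\gamma\in\fa^*$ we write $\gamma_j=\gamma(a_j)$ and define $\sigma\gamma$ by $(\sigma\gamma)_j=\zeta^j\gamma_j$.

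Let $V$ be the basic module. It has level one and is generated by a vector $v$ with $\g[\lambda]v=0$. Let $v^*$ be the functional that takes the coefficient of $v$, and define
\[
\pr\colon V\to\CC[t],\qquad \pr(u)=v^*(e^\xi u),\qquad \xi=\sum_{j\in E_+}t_j\Lambda_j .
\]
For $j>0$ this map turns $\Lambda_j$ into $\p_{t_j}$ and $\Lambda_{-j}$ into $jt_j$.

\begin{Theorem}[Cafasso--Wu \cite{CW1,CW2}; see also \cite{HM,Wu}]\label{CW}
The tau functions of the DS hierarchy of $\g$-type are the series $\tau_X=\pr(e^Xv)$ with $X\in\lambda^{-1}\g[[\lambda^{-1}]]$.
\end{Theorem}

In \cite{CDY,CW1,CW2} the series $\tau_X$ is written as the $\kappa$-th power of a block Toeplitz determinant in a representation $\pi$, where $(a|b)=\kappa\operatorname{Tr}\pi(a)\pi(b)$. That determinant is the vacuum expectation of $e^\xi e^X$ in the semi-infinite wedge space of $\pi$, which has level $1/\kappa$. The expectation at level $k$ is the $k$-th power of the one at level one, so the two expressions agree. Since $\g v=0$, every vector $e^Yv$, with $Y$ a series of negative principal degree, is of the form $e^Xv$.

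Let $\cC\subset V\otimes V$ be the $\hat\g$-submodule generated by $v\otimes v$. We write $t=x+y$ and $t'=x-y$ for the times in the two factors, and $\CC[y]^{\rm ev}$ for the space of even polynomials.

\begin{Lemma}\label{dual}
The homogeneous components of all products $\tau(t)\tau(t')$ span $(\pr\otimes\pr)\cC$. This space equals $\CC[x]\otimes\cS$ for a graded subspace $\cS\subset\CC[y]^{\rm ev}$, and $\cH_\g$ is the annihilator of $\cS$ under the pairing $(P,f)\mapsto P(\p_y)f|_{y=0}$.
\end{Lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $\cC$ is spanned by the vectors $X^k(v\otimes v)$ with $X\in\lambda^{-1}\g[\lambda^{-1}]$. Hence it is spanned by the homogeneous components of the vectors $e^Xv\otimes e^Xv$. Its image consists of polynomials symmetric in $t,t'$. The diagonal action of $\Lambda_{\pm j}$ shows that the image is stable under $\p_{x_j}$ and $x_j$, so it has the stated form. The last assertion follows.
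\end{proof}

In particular, if $\cH_\g=0$, then the homogeneous components of the products span all polynomials symmetric in $t,t'$. So the second assertion of Theorem~\ref{main}(ii) follows from the first.

\medskip\noindent\textbf{Vertex operators.} For a root vector $A_\gamma$, let $A_{\gamma,j}$ be its component in the $\zeta^j$-eigenspace of $\sigma$, and put $X_\gamma(z)=\sum_{j\in\ZZ}A_{\gamma,j}(j)z^{-j}$. For any $\gamma\in\fa^*$ put
\[
\mathcal E_\gamma(z)=\exp\Big(\sum_{j\in E_+}\gamma_jt_jz^j\Big)\exp\Big(-\sum_{j\in E_+}\gamma_{-j}\p_{t_j}\frac{z^{-j}}j\Big).
\]
We have $\mathcal E_{\sigma\gamma}(z)=\mathcal E_\gamma(\zeta z)$ and
\begin{equation}\label{wick}
\mathcal E_\gamma(z)\mathcal E_{\gamma'}(w)=\prod_{p=0}^{h-1}(1-\zeta^pw/z)^{(\sigma^p\gamma|\gamma')}\;\no{\mathcal E_\gamma(z)\mathcal E_{\gamma'}(w)},
\end{equation}
where the colons place derivatives on the right. If $\g$ is simply laced, then $\pr$ is an isomorphism and $X_\gamma(z)$ acts as $c_\gamma\mathcal E_\gamma(z)$, with $c_\gamma=-(\rho|A_\gamma)/h\ne0$ \cite[Theorem~14.6]{Kac}.

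\medskip\noindent\textbf{Folding.} Let $\g$ be of type $B_n$, $C_n$ or $F_4$. It is the fixed subalgebra of the diagram involution $\nu$ of a Lie algebra $\tilde\g$ of type $D_{n+1}$, $A_{2n-1}$ or $E_6$, respectively. The two algebras have the same $h$, $\rho$, $\Lambda$ and normalized form. Choose the elements $\Lambda_j$ of $\tilde\g$ to be eigenvectors of $\nu$. The times of $\tilde\g$ then consist of the times $t$ of $\g$ and further times $\hat t$, on which $\nu$ acts by $-1$. Thus $V\subset\CC[t,\hat t]$, $v=1$, and $\pr$ is the restriction to $\hat t=0$ (compare \cite{LRZ}).

A long root $\alpha$ of $\g$ is a $\nu$-fixed root of $\tilde\g$, so $X_\alpha(z)=c_\alpha\mathcal E_\alpha(z)$. A short root has the form $\beta=(\gamma+\nu\gamma)/2$, where $\gamma$ is a root of $\tilde\g$ with $(\gamma|\nu\gamma)=0$. Taking $A_\beta=A_\gamma+\nu A_\gamma$, we get
\begin{equation}\label{short}
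X_\beta(z)=c_\gamma\big(\mathcal E_\gamma(z)+\mathcal E_{\nu\gamma}(z)\big)=\mathcal E_\beta(z)Z_\beta(z).
\end{equation}
Here $\mathcal E_\beta(z)$ acts on $t$ only. The factor $Z_\beta(z)$, a $Z$-operator in the sense of \cite{LW2}, acts on $\hat t$ only, and its coefficient of $z^m$ raises the degree by $m$.

\section{Proof of Theorem~\ref{main}}\label{s3}

\subsection{Operators preserving $\cS$}

Let $\g$ be of type $B$, $C$ or $F$. All exponents are odd, so $\sigma^{h/2}=-1$ on $\fa$, and short roots satisfy $(\beta|\beta)=1$. For $j\in E_+$ put $b_j=2jy_j$ and $b_{-j}=\p_{y_j}$. For a short root $\beta$ define
\[
\Gamma_\beta(z)=\no{\exp\sum_{j\in E}\beta_jb_j\frac{z^j}j},\qquad J_\beta(z)=\Gamma_\beta(z)+\Gamma_\beta(-z).
\]

\begin{Lemma}\label{raise}
The coefficients of the positive powers of $z$ in $J_\beta(z)$ preserve $\cS$.
\end{Lemma}

\begin{proof}
Let $f(u)=(1+u+\dots+u^{h-1})^2$. By \eqref{wick} and \eqref{short}, $f(w/z)X_\beta(z)X_\beta(w)$ is a sum of four normally ordered products, each multiplied by a polynomial in $w/z$. So we may set $w=z$. The terms $(\gamma,\gamma)$ and $(\nu\gamma,\nu\gamma)$ then vanish, because they contain $(1-w/z)^2$. The two mixed terms are nonzero, since $(\gamma|\nu\gamma)=0$, and equal, since $\nu$ commutes with $\sigma$. The result is $c\,\mathcal E_{2\beta}(z)$ with $c\ne0$.

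Apply the same procedure to the diagonal action on $V\otimes V$. It shows that $\cC$ is preserved by the coefficients of
\[
c\big(\mathcal E_{2\beta}(z)\otimes1+1\otimes\mathcal E_{2\beta}(z)\big)+2h^2X_\beta(z)\otimes X_\beta(z)
=G(z)\big(cJ_\beta(z)+2h^2Z_\beta(z)\otimes Z_\beta(z)\big).
\]
Here $G(z)=\mathcal E_\beta(z)\otimes\mathcal E_\beta(z)$ is a normally ordered exponential in $x$ and $\p_x$ alone. As in Lemma~\ref{dual}, $\cC=\CC[x]\otimes\cC_0$ with $\cC_0\subset\CC[y,\hat t,\hat t']$. Acting on $\cC_0$ and setting $x=0$, we find that the coefficients of $cJ_\beta+2h^2Z_\beta\otimes Z_\beta$ preserve $\cC_0$. For $m>0$ the coefficient of $z^m$ in $Z_\beta\otimes Z_\beta$ raises the degree in $\hat t,\hat t'$, so its image vanishes at $\hat t=\hat t'=0$. Since $\cS=\cC_0|_{\hat t=\hat t'=0}$, the lemma follows.
\end{proof}

\subsection{The $C_n$ and $F_4$ cases}

Let $\g$ be of type $C_n$, $n\ge3$, or $F_4$. We show that the operators of Lemma~\ref{raise} generate $\CC[y]^{\rm ev}$ from $1\in\cS$.

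\medskip\noindent\emph{Step 1. The coefficients of all $J_\beta(z)$, together with $1$, span a Lie algebra $\fk$.}
For short roots $\beta,\beta'$ put $n_p=2(\sigma^p\beta|\beta')\in\{0,\pm1,\pm2\}$. As in \eqref{wick},
\[
\Gamma_\beta(z)\Gamma_{\beta'}(w)=k_{\beta\beta'}(w/z)\,\no{\Gamma_\beta(z)\Gamma_{\beta'}(w)},\qquad
k_{\beta\beta'}(u)=\prod_{p=0}^{h/2-1}\Big(\frac{1-\zeta^pu}{1+\zeta^pu}\Big)^{n_p}.
\]
We have $k_{\beta'\beta}(1/u)=(-1)^ek_{\beta\beta'}(u)$, where
\[
e=\sum_{p=0}^{h/2-1}n_p=2\big((1-\sigma)^{-1}\beta\,\big|\,2\beta'\big).
\]
For a Coxeter element, $1-\sigma$ maps the weight lattice onto the root lattice. Since $2\beta'$ is a coroot, $e$ is even.

Hence $[\Gamma_\beta(z),\Gamma_{\beta'}(w)]$ is a finite sum of delta functions and their derivatives, supported at the poles $z=\zeta^pw$, $0\le p<h$. At a simple pole, $\sigma^p\beta+\beta'$ is a short root, and the coefficient is a multiple of $\Gamma_{\sigma^p\beta+\beta'}(w)$. At a double pole, $\sigma^p\beta=-\beta'$, and the coefficients are constant or linear in the $b_j$. So $1$, the $b_j$ and the coefficients of the $\Gamma_\beta$ span a graded Lie algebra. Its part of even degree is $\fk$.

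Put $M=U(\fk)1$. The elements of $\fk$ that do not raise the degree map $1$ to a constant. By the Poincar\'e--Birkhoff--Witt theorem and Lemma~\ref{raise}, $M\subset\cS$.

\medskip\noindent\emph{Step 2. For all $i,j\in E$, the space $M$ is preserved by}
\begin{equation}\label{quad}
\sum_{l\in\ZZ}\no{b_{i+lh}\,b_{j-lh}}.
\end{equation}
Write $k=k_{\beta\beta}$ and $u=w/z$. The function $k$ has a double zero at $u=1$, and $k(-u)=1/k(u)$. For $f\in M$ the series $(1-u^h)^2J_\beta(z)J_\beta(w)f$ has coefficients in $M$, and its powers of $z$ and of $w$ are bounded below. We may therefore substitute $w=ze^\varepsilon$ and multiply by the power series $k(e^\varepsilon)(1-e^{h\varepsilon})^{-2}$. The result still has coefficients in $M$. It is obtained by applying to $f$ the operator
\[
\no{\Gamma_\beta(z)\Gamma_\beta(-w)}+\no{\Gamma_\beta(-z)\Gamma_\beta(w)}+O(\varepsilon^4)
=2+\varepsilon^2\sum_{i,j\in E}\beta_i\beta_j\,\no{b_ib_j}\,z^{i+j}+O(\varepsilon^3).
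\]
So the coefficients of $\sum\beta_i\beta_j\no{b_ib_j}z^{i+j}$ preserve $M$, for each short root $\beta$.

The number $\beta_j$ depends only on $j$ modulo $h$, and $\beta_{m_1},\dots,\beta_{m_n}$ are linear coordinates of $\beta$. In a suitable basis the short roots are $\pm\epsilon_r\pm\epsilon_s$, $r\ne s$; for $F_4$ this holds because they form a system of type $D_4$. Since $n\ge3$, no nonzero quadratic form vanishes on all of them. Thus their squares span $S^2\fa^*$, and linear combinations give the operators \eqref{quad}.

\medskip\noindent\emph{Step 3. $M=\CC[y]^{\rm ev}$.}
Let $i,j\in E$ with $i\not\equiv\pm j\pmod h$. For a polynomial $g$ put
\[
Q[g]=\sum_{l\in\ZZ}g(l)\,b_{i+lh}b_{j-lh},\qquad N=\sum_{l\in\ZZ}\no{b_{i+lh}b_{-i-lh}}.
\]
By Step 2, $Q[1]$ and $N$ preserve $M$. The operator $N$ commutes with $b_{j-lh}$, and $[N,b_{i+lh}]=c\,(i+lh)b_{i+lh}$ with $c\ne0$ independent of $l$. Repeated commutators show that every $Q[g]$ preserves $M$. Only finitely many terms of $Q[g]$ act nontrivially on a given vector. By interpolation, $b_ib_j$ preserves $M$.

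Now let $i,j\in E_+$ with $i\equiv\pm j\pmod h$. There is $l\in E_+$ with $l\not\equiv\pm i$: one can take $l\in\{1,3\}$ for $C_n$ and $l\in\{1,5\}$ for $F_4$. Then $[b_ib_{-l},b_lb_j]=2l\,b_ib_j$ preserves $M$ as well. So $M$ is stable under multiplication by every $y_iy_j$. Hence $\cS=\CC[y]^{\rm ev}$ and $\cH_\g=0$.

\subsection{The $B_n$ case}\label{sB}

Here $h=2n$, and the short roots are the vectors $\sigma^p\beta$. Those with $0\le p<n$ are orthonormal, so for odd $j$
\[
\beta_j\beta_{-j}=\sum_{p=0}^{h-1}(\sigma^p\beta|\beta)\zeta^{pj}=2.
\]
We take $\beta_jt_j$ as new times. Up to the symmetry $t_j\mapsto c^jt_j$, this is the normalization of the introduction. Then $\mathcal E_\beta(z)$ becomes
\[
\phi(z)=e^{\eta(z)}\exp\Big(-2\sum_j\p_{t_j}\frac{z^{-j}}j\Big),\qquad\eta(z)=\sum_{j\ \rm odd}t_jz^j,
\]
and $\Gamma_\beta(z)=\phi(z)\otimes\phi(-z)$.

We use the description of type $D_{n+1}$ as the $(2n,2)$-reduction of the two-component BKP hierarchy \cite{DJKM2,LWZ}; see also \cite{CM}. Let $\hat\phi$ be the operator $\phi$ in the times $\hat t$, suitably rescaled and numbered by odd integers. Every tau function $\tilde\tau(t,\hat t)$ of type $D_{n+1}$ satisfies
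\begin{equation}\label{2BKP}
\res_z z^{2nk-1}\phi(z)\tilde\tau\otimes\phi(-z)\tilde\tau=\res_z z^{2k-1}\hat\phi(z)\tilde\tau\otimes\hat\phi(-z)\tilde\tau,\qquad k\ge0.
\end{equation}
Take $\tilde\tau=e^Xv$ with $X\in\lambda^{-1}\g[[\lambda^{-1}]]$. This series is even in $\hat t$, so
\[
\tilde\tau\big(t,\pm2[z^{-1}]\big)=\sum_{i\ge0}w_i(t)z^{-2i},\qquad w_0=\tau_X.
\]
At $\hat t=\hat t'=0$, identity \eqref{2BKP} becomes
\begin{equation}\label{rankone}
R_k(t,t')=\sum_{i+j=k}w_i(t)w_j(t').
\end{equation}
Let $\Gamma_0$ be the coefficient of $z^0$ in $\Gamma_\beta(z)$. The case $k=0$ says that $\cS\subset\ker(\Gamma_0-1)$.

For the reverse inclusion, note that
\[
\Gamma_\beta(z)=\exp\Big(2\sum_jy_jz^j\Big)\exp\Big(-2\sum_j\p_{y_j}\frac{z^{-j}}j\Big)
\]
is the vertex operator that makes $\CC[y]$ the basic module of $\widehat{\mathfrak{sl}}_2$ \cite{LW1}. Let $H$ be the coroot of $\mathfrak{sl}_2$. For $k\neq0$ the coefficient of $z^{2k}$ is a nonzero multiple of $H\lambda^{-k}$, and $\Gamma_0-1$ is a nonzero multiple of $H$. By the homogeneous realization of the basic module \cite{FK},
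\begin{equation}\label{fock}
\ker(\Gamma_0-1)=\CC[H\lambda^{-1},H\lambda^{-2},\dots]\,1 .
\end{equation}
Lemma~\ref{raise} shows that this space lies in $\cS$. So $\cS=\ker(\Gamma_0-1)$. Its annihilator is spanned by the Taylor coefficients of $f\mapsto(\Gamma_0-1)f$, which are the equations \eqref{BKP}. This proves part (i).

\subsection{The $G_2$ case}

Let $e_0,e_1,f_0,f_1$ be the Chevalley generators of $\widehat{\mathfrak{sl}}_2$, where $e_1,f_1$ generate the constant loops. Let $L(\mu_0,\mu_1)$ be the integrable irreducible module with highest weight labels $\mu_0,\mu_1$. A vector is \emph{singular} if $e_0$ and $e_1$ kill it. We need the affine form of a classical lemma \cite{PRV}.

\begin{Lemma}\label{prv}
Let $M$ be a direct sum of integrable highest weight modules, and let $c$ be the highest vector of $L(\mu_0,\mu_1)$. Taking the coefficient of $c$ is a bijection from the singular vectors of $M\otimes L(\mu_0,\mu_1)$ onto
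$\{b\in M: e_0^{\mu_0+1}b=e_1^{\mu_1+1}b=0\}$.
\end{Lemma}

\begin{proof}
Let $\mathfrak n$ be the subalgebra generated by $e_0,e_1$. Singular vectors are the same as $\mathfrak n$-module maps from the graded dual of $L(\mu_0,\mu_1)$ to $M$. This dual is the quotient of $U(\mathfrak n)$ by the left ideal generated by $e_0^{\mu_0+1}$ and $e_1^{\mu_1+1}$ \cite[Corollary~10.4]{Kac}.
\end{proof}

\noindent\emph{Step 1. A compact form.}
Choose a compact real form of $\g$, with adjoint operation $\dagger$, such that $\rho^\dagger=\rho$ and $[a_1,a_1^\dagger]=0$. To obtain one, write the coroot of $\theta$ as $H_\theta=\sum k_i[E_i,F_i]$ and put $E_i^\dagger=sk_iF_i$ with $s>0$. Then $E_{-\theta}^\dagger=cs^{1-h}E_\theta$ for a constant $c>0$, and it suffices to take $s^h=c$.

Now $\fa$ is $\dagger$-stable, and $\Lambda_j^\dagger$ is a nonzero multiple of $\Lambda_{-j}$. We identify the compact form with the derivations of the real octonions $\OO$. The octonions killed by $\fa$ form a two-dimensional subalgebra $K_2$, which $\zeta^\rho\in\operatorname{Aut}\OO$ preserves. Put $K_1=\mathbb R$ and $K_8=\OO$.

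\medskip\noindent\emph{Step 2. Three commuting copies of $\mathfrak{so}_3$ in $E_8$.}
We use the triality model of compact $E_8$, in the form given by Elduque \cite{El}:
\[
\fe=\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus\bigoplus_{a\in\ZZ/3}\iota_a(\OO\otimes\OO).
\]
It has the following properties.
\begin{itemize}
\item The subalgebra $\operatorname{Der}\OO\oplus\operatorname{Der}\OO$ of $\mathfrak{so}_8\oplus\mathfrak{so}_8$ acts in the natural way on each $\iota_a(\OO\otimes\OO)$.
\item $[\iota_a(r\otimes r'),\iota_{a+1}(s\otimes s')]=\iota_{a+2}(\bar r\bar s\otimes\bar r'\bar s')$.
\item $\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus\iota_0(\OO\otimes\OO)=\mathfrak{so}(\OO\oplus\OO)$. For unit vectors $r,r'$, the element $\iota_0(r\otimes r')$ is twice the generator of rotations in the plane of $(r,0)$ and $(0,r')$. The same holds for $\iota_1$ and $\iota_2$, by triality.
\end{itemize}
The inclusions $G_2\subset\mathfrak{so}_8\subset\mathfrak{so}_{16}\subset E_8$ all have Dynkin index one. For $d=1,2,8$ put
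\[
T^d_a=\frac1d\sum_r\iota_a(r\otimes r),
\]
where $r$ runs over an orthonormal basis of $K_d$. Multiplication by a unit vector is orthogonal, so
\begin{equation}\label{TT}
[T^d_a,T^{d'}_{a+1}]=T^{\max(d,d')}_{a+2},\qquad [T^d_a,T^{d'}_a]=0.
\end{equation}
Thus $T^d$ spans a copy of $\mathfrak{so}_3$. In the standard coordinates of $\mathfrak{so}_{16}$, its coroot $2iT_0^d$ has $d$ entries $\pm4/d$ and the rest zero. So its index is $8/d$. By \eqref{TT},
\[
\sA=T^8,\qquad\sB=T^2-T^8,\qquad\sC=T^1-T^2
\]
are commuting copies of $\mathfrak{so}_3$, of indices $1$, $3$ and $4$. All three are fixed by $(\zeta^\rho,\zeta^\rho)$. By construction,
\begin{equation}\label{comm}
\sA\text{ and }\sB+\sC\text{ commute with the diagonal }\g;\qquad
\sA+\sB\text{ and }\sC\text{ commute with }\fa\oplus\fa .
\end{equation}
Let $\vartheta=\exp(2\pi\sA_0)$. It acts as $(-1)^{2j}$ on $\sA$-modules of spin $j$. On $\OO\oplus\OO$ it acts by $(r,r')\mapsto\pm(-r',r)$, so conjugation by $\vartheta$ exchanges the two copies of $\g$.

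\medskip\noindent\emph{Step 3. The basic module of $E_8$.}
Let $\mathbf V$ be the basic module of the affinization of $\fe_\CC$, with its positive Hermitian form, unit vacuum vector $\mathbf v$ and energy operator $L_0$. The submodule generated by $\mathbf v$ under $\hat\g\oplus\hat\g$ is $V\otimes V$.

Apply \eqref{modes} in $\fe_\CC$, with $h=6$ and with $\varrho=(\rho,\rho)$ in place of $\rho$. The modes $\sA_a(6k)$, $\sB_a(6k)$, $\sC_a(6k)$ give three commuting unitary actions of $\widehat{\mathfrak{sl}}_2$, of levels $1$, $3$, $4$. These modes lower the degree $6L_0-\varrho$ by $6k$. This degree is bounded below and has finite-dimensional eigenspaces. So $\mathbf V$ is an orthogonal sum of tensor products of integrable highest weight modules of the three algebras.

The three triples are orthogonal to $\varrho$, so their modes have no central term. By \eqref{comm}, the modes of $\sA$ and $\sB+\sC$ are simply $\sA_a\lambda^k$ and $(\sB+\sC)_a\lambda^k$, while the modes of $\sA+\sB$ and $\sC$ commute with the $\Lambda_j$ of both copies of $\hat\g$. The eigenvalues of $\rho$ on $\OO_\CC$ lie in $[-3,3]$, so those of $\ad\varrho$ lie in $[-6,6]$. Hence all modes with $k>0$ belong to $\fe_\CC[\lambda]$, and
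\begin{equation}\label{kill}
\mathbf v\text{ is killed by }(\sA+\sB)_a(6k)\text{ and }\sC_a(6k)\text{ for }k>0,\text{ and by }(\sA+\sB+\sC)_a(0).
\end{equation}

Decompose $\mathbf v$ according to the spin of the algebra $\sC(0)$. We claim that it has a nonzero component $\mathbf v'$ of some spin $m/2$ with $m\le3$. Indeed, $\sC_a(0)\mathbf v=\sC_a^{[6]}\lambda^{-1}\mathbf v$ has norm $\|\sC_a^{[6]}\|$, where $\|X\|^2=(X|X^\dagger)$. Index $4$ means that $\|\sC_a\|^2=2$. The components $\sC_a^{[\pm6]}$ have equal norms, so $\|\sC_a^{[6]}\|^2\le1$. The Casimir operator $-\sum_a\sC_a(0)^2$ therefore has expectation at most $3$ in $\mathbf v$. On spins $j\ge2$ it equals $j(j+1)\ge6$, and the claim follows.

\medskip\noindent\emph{Step 4. A vector attached to a bilinear equation.}
Suppose that $0\ne P\in\cH_\g$. Put
\[
U=P(\Lambda_j\otimes1-1\otimes\Lambda_j)^\dagger,\qquad p=U\mathbf v\in V\otimes V.
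\]
By Lemma~\ref{dual}, $p$ is orthogonal to $\cC$. We shall construct $w\in\mathbf V$ such that
\begin{equation}\label{goal}
\sA[\lambda]\,w=(\sB+\sC)[\lambda]\,w=0,\qquad\langle p,w\rangle\ne0.
\end{equation}

The operator $U$ commutes with the modes of $\sA+\sB$ and $\sC$. It commutes with $\vartheta$ because $P$ is even. Hence $p$ and its component $p'=U\mathbf v'$ of $\sC(0)$-spin $m/2$ both satisfy \eqref{kill} and are fixed by $\vartheta$. The vector $\mathbf v'$ is killed by the $\Lambda_j$, $j>0$, of both copies, and $U$ is a nonzero polynomial in the $\Lambda_{-j}$. So $p'\ne0$.

At level one, $\vartheta$ acts as $1$ on $L(1,0)$ and as $-1$ on $L(0,1)$. It follows that $p'$ is the orthogonal projection of $p$ to the isotypic component
\[
L(1,0)\otimes M\otimes L(4-m,m)\subset\mathbf V
\]
of the affine algebras of $\sA$ and $\sC$. The multiplicity space $M$ is a module over the affine algebra of $\sB$. Let $v_\sA$ and $c$ be unit highest vectors of the two outer factors. Call the span of $c,f_1c,\dots,f_1^mc$ the \emph{top} of $L(4-m,m)$.

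If $q$ is a vector of weight $m$ in an integrable $\mathfrak{sl}_2$-module and $e_1q=0$, put
\[
[q]=\sum_{r=0}^m(-1)^rf_1^{m-r}q\otimes f_1^rc.
\]
These are exactly the $\mathfrak{sl}_2$-invariant vectors in the tensor product of that module with the top. By \eqref{kill}, $p'=[q]$ for a nonzero singular vector $q\in L(1,0)\otimes M$ of weight $m$. Let $b\in M$ be the coefficient of $v_\sA$ in $q$. It has weight $m$, and Lemma~\ref{prv} gives
\[
b\ne0,\qquad e_0^2b=0,\qquad e_1b=0.
\]
Since $[e_0,f_1]=0$, the vector $f_1^mb$ is killed by $e_0^2$. It is also killed by $e_1^{m+1}$. As $4-m\ge1$, Lemma~\ref{prv} provides a singular vector $s\in M\otimes L(4-m,m)$ whose coefficient of $c$ is $f_1^mb$.

The vector $s$ has weight zero. It is therefore killed by $f_1$ too, and so by $(\sB+\sC)[\lambda]$. Its projection to the tensor product of $M$ with the top is invariant and has the same coefficient of $c$, so it equals $[b]$. For $w=v_\sA\otimes s$ we obtain
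\[
\langle p,w\rangle=\langle[q],v_\sA\otimes[b]\rangle=\|[b]\|^2>0.
\]
This proves \eqref{goal}.

\medskip\noindent\emph{Step 5. Conclusion.}
The commuting subalgebras $\g_{\rm diag}$, $\sA$ and $\sB+\sC$ have levels $2$, $1$ and $7$. Their Sugawara central charges add up to that of $\mathbf V$:
\[
\frac{14}3+1+\frac73=8.
\]
The coset Virasoro algebra \cite{GKO} is unitary with central charge zero, so it acts by zero. In terms of Sugawara operators,
\[
N:=L_0-L_0^{\g}=L_0^{\sA}+L_0^{\sB+\sC}.
\]
The operator $N$ is self-adjoint, and $Nw=0$ by \eqref{goal}.

On an irreducible $\hat\g$-submodule of $V\otimes V$, the operator $N$ is the scalar $e-\Delta$. Here $e\in\ZZ_{\ge0}$ is the energy of the highest vector and $\Delta$ is the conformal weight of the submodule. For $G_2$ at level two, $\Delta\in\{0,\frac13,\frac23,\frac79\}$, and $e=0$ only for $\cC$. So $N$ is invertible on the orthogonal complement of $\cC$ in $V\otimes V$. Thus $p$ lies in the image of $N$, and $\langle p,w\rangle=0$. This contradicts \eqref{goal}. Hence $\cH_{G_2}=0$, and Theorem~\ref{main} is proved.\qed

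\section{Proof of Theorem~\ref{Bchar}}\label{s4}

The implication (a)$\Rightarrow$(b) is \eqref{rankone}, and (b)$\Rightarrow$(c) is clear. Assume (c). Suppose that $\tau$ agrees with some $\tau_X$ in degrees less than $d$, where $d\ge1$, and let $f$ be the degree $d$ part of $\tau-\tau_X$. It suffices to show that
\begin{equation}\label{tangent}
f\in T_d:=\{\pr(Yv):Y\in L(\g),\ \deg Y=-d\}.
\end{equation}
Indeed, $\pr(e^Ye^Xv)$ then agrees with $\tau$ through degree $d$, and the successive corrections converge degree by degree.

Write $\phi(z)=\sum_a\phi_az^a$ and $q_a=\phi_a1$. The relations $\phi_a\phi_b+\phi_b\phi_a=2(-1)^a\delta_{a+b,0}$ hold, and the vectors $\phi_{a_1}\cdots\phi_{a_r}1$ with $a_1>\dots>a_r>0$ form a basis of $\CC[t]$ \cite{DJKM1,You}. This identifies $\CC[t]$ with the exterior algebra $\bigoplus_rF^r$ on $q_1,q_2,\dots$. For $b>0$ we have $(-1)^b\phi_{-b}=2i_b$, where $i_b$ is the contraction dual to $q_b$.

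By \eqref{Rk}, $R_k=S_k(\tau\otimes\tau)$ with $S_k=\sum_b(-1)^b\phi_{-b-2nk}\otimes\phi_b$. For $k=0,1$, and for both $\tau$ and $\tau_X$, the quotient $R_k/(\tau(t)\tau(t'))$ is a function of $t$ plus a function of $t'$. Subtract the two quotients and take the part of degree $d-2nk$. We find that $S_k(f\otimes1+1\otimes f)$ lies in $\CC[t]\otimes1+1\otimes\CC[t]$. Equivalently,
\begin{equation}\label{lin}
\sum_{b>0}\big(i_{b+2nk}f\otimes q_b+q_b\otimes i_{b+2nk}f\big)\in\CC[t]\otimes1+1\otimes\CC[t],\qquad k=0,1.
\end{equation}
For $k=0$, the components in $F^{r-1}\otimes F^1$ show that $f$ has no component in $F^r$ with $r\ge3$. So
\[
f=c\,q_d+\frac12\sum_{0<a<d}c_a\phi_a\phi_{d-a}1,\qquad c_{d-a}=-c_a.
\]
For $k=1$, the component of \eqref{lin} in $F^1\otimes F^1$ gives
\begin{equation}\label{period}
c_{b+2n}=c_b\qquad(0<b<d-2n).
\end{equation}
Thus $c_a$ is a linear combination of the sequences $\zeta^{pa}$. It follows that $f$ is a linear combination of $q_d$ and the polynomials $g(\zeta^p)$, where
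\[
g(u)=\sum_{a=0}^du^a\phi_a\phi_{d-a}1=\frac{u-1}{u+1}\,\res_z z^{-d-1}e^{\eta(uz)+\eta(z)}.
\]
Each of these lies in $T_d$. For $q_d$ use $\pr(X_\beta(z)v)=2c_\gamma e^{\eta(z)}$. For $g(\zeta^p)$ with $p\not\equiv0,n$ use the long root $\beta+\sigma^p\beta$. Finally, $g(1)=0$, while $g(-1)$ is zero for even $d$ and a multiple of $\pr(\Lambda_{-d}v)$ for odd $d$. This proves \eqref{tangent} and the theorem.\qed

\begin{proof}[Proof of Corollary~\ref{iff}]
The simply-laced case is known \cite{HM,KW,Wu}. In the cases of Theorem~\ref{main}(ii), every power series satisfies all equations in $\cH_\g$, and not every power series is a tau function. In type $B_n$, the polynomial $1+\phi_{2n+1}\phi_11=\exp(\phi_{2n+1}\phi_1)1$ is a BKP tau function \cite{You}, so it satisfies all equations in $\cH_\g$. It violates \eqref{period} for $X=0$ and $d=2n+2$, so it is not a tau function of type $B_n$.
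\end{proof}

\section{Examples and applications}\label{s5}

\subsection{The $B_2$ case}

By \eqref{fock}, the dimension of $\cH_{B_n}$ in even degree $d$ is the number of partitions of $d$ into odd parts minus the number of partitions of $d/2$. For $d=2,4,\dots,12$ this gives $0,0,1,1,3,4$. In particular the upper bounds of \cite{CDY} for $B_2$ are attained, and the two candidates found there are true equations. The first is
\begin{equation}\label{first}
\big(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5\big)\tau\cdot\tau=0.
\end{equation}
Now take $n=2$ and expand the identity for $R_1$ in Theorem~\ref{Bchar}(c) in powers of $y$. The coefficients of $1$ and $y_1^2$ give, after $D_1D_5$ is eliminated by \eqref{first},
\[
\big(D_1^4+2D_1D_3\big)\tau\cdot\tau=3\tau w,\qquad
\big(D_1^6-2D_1^3D_3-8D_3^2\big)\tau\cdot\tau+9D_1^2\,\tau\cdot w=0.
\]
This is a closed bilinear system in $t_1$ and $t_3$.

\subsection{Topological tau functions}

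The topological tau function $Z$ satisfies the string equation \cite{BDY}
\[
\frac{\p Z}{\p t^1_0}=\sum_{a,k}t^a_{k+1}\frac{\p Z}{\p t^a_k}+\frac12\sum_{a,b}\eta_{ab}t^a_0t^b_0\,Z,\qquad\eta_{ab}=\delta_{a+b,n+1},
\]
where $t^a_k$ is a nonzero multiple of $t_{m_a+kh}$. For non-simply-laced $\g$, Liu, Ruan and Zhang \cite{LRZ} identified $Z$ with the partition function of an invariant sector of a Fan--Jarvis--Ruan--Witten theory. The principle that the topological solution determines the hierarchy (compare \cite{DZ}) extends our result to this single function.

\begin{Proposition}
If $P$ is even and $P(D)Z\cdot Z=0$, then $P\in\cH_\g$. In particular, the partition functions of types $C_n$ $(n\ge3)$, $F_4$ and $G_2$ satisfy no nontrivial Hirota equation with constant coefficients.
\end{Proposition}

\begin{proof}
Write $\p=\p/\p t^1_0$. The expression $\tau^{-2}P(D)\tau\cdot\tau$ is a universal differential polynomial in the normal coordinates $r_a=\p\,\p_{t^a_0}\log\tau$ \cite[Section~2.8]{BDY}. So it suffices to show that, for $\tau=Z$, the series $\p^mr_a$ are algebraically independent. Let $J_{m,k}$ be the matrix $\big(\p_{t^b_k}\p^mr_a(0)\big)_{a,b}$. The string equation gives $J_{0,0}=(\eta_{ab})$, and $J_{m,0}=0$, $J_{m,k}=J_{m-1,k-1}$ for $m,k\ge1$. The Jacobian matrix is thus block triangular with invertible diagonal blocks.
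\end{proof}

\subsection{Powers of the tau function}

Other powers of $\tau$ occur in the literature. For instance, the CKP tau function of \cite{KZ} is the square root of a restricted KP tau function, so in type $C_n$ it is $\tau^{1/2}$. A leading-pole argument shows that such normalizations give no bilinear equations either.

\begin{Proposition}
Let $\g$ be any simple Lie algebra and let $s\in\CC\setminus\ZZ_{\ge0}$. If $P$ is even and $P(D)\tau^s\cdot\tau^s=0$ for all tau functions, then $P=0$.
\end{Proposition}

\begin{proof}
Suppose that $P\ne0$ has order $m=2l$ as a differential operator, with leading part $P_m$. Clearly $m>0$. The value $Q(\tau)$ of $\tau^{m-2s}P(D)\tau^s\cdot\tau^s$ at $t=0$ is a form of degree $m$ in the Taylor coefficients of $\tau$. On series with $\tau(0)=0$ it reduces to
\[
Q(\tau)=(-1)^lm!\binom sl P_m\big(\nabla\tau(0)\big),
\]
and the binomial coefficient is nonzero. As in Lemma~\ref{dual}, the polarization of $Q\circ\pr$ vanishes on the submodule of $V^{\otimes m}$ generated by $v^{\otimes m}$. Put $F_0=\lambda^{-1}E_\theta$. Since $F_0^2v=0$, this submodule contains $(F_0v)^{\otimes m}$. Hence $P_m(\nabla\tau(0))=0$ for $\tau=\pr(e^YF_0v)$, whenever $Y$ has negative principal degree.

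For these series $\p_{t_1}\tau(0)=1$. For $j>1$, the differential of $\p_{t_j}\tau(0)$ at $Y=0$ pairs the degree $1-j$ part of $Y$ with $[F_0,\Lambda_j]$. These differentials are linearly independent, because no nonzero $a\in\fa$ commutes with $E_\theta$. Indeed, such an $a$ would commute with $[E_\theta,a_1]=H_\theta$, hence with the $\ad H_\theta$-eigencomponent $E_{-\theta}$ of $a_1$, and hence with $I_+$. It would then be nilpotent. So, in any finite set of coordinates, the vectors $\nabla\tau(0)$ are Zariski dense in the hyperplane where the first coordinate is $1$. Thus $P_m=0$, a contradiction.
\end{proof}

\begin{Remark}
We have not determined the bilinear equations of $\tau^s$ for integers $s\ge2$. Nor do we give an analogue of Theorem~\ref{Bchar}, with finitely many auxiliary functions, in types $C$, $F$, $G$.
\end{Remark}

\end{document}
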